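\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trees}{\mathbb{T}}
\newcommand{\rates}{\mathbb{Q}}
\newcommand{\gks}{g^{\star}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator*{\med}{med}

\title{Estimating latent tree models tree by tree:\\
The weakest clade sets the sample complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
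\maketitle

\begin{abstract}
Mossel, Roch and Sly estimated balanced latent tree models, Gaussian or discrete
and reversible, from $O(\log^2 n)$ samples when every edge is below the
Kesten-Stigum threshold. We prove a bound that needs no threshold and adapts to
the individual tree. Let $s_*$ be the minimum, over all clades, of the squared
correlation between the root state and its best linear estimate from the leaves.
For binary trees of any shape, with edge weights in any fixed interval, a
polynomial-time algorithm recovers the tree from $O(s_*^{-2}\log n)$ samples
without knowing $s_*$ or the rate matrix. For the Gaussian and two-state symmetric
models, at failure probability $1/n$, this is optimal up to a constant factor for
every tree.
\end{abstract}

\section{Introduction}

\paragraph{Background}
In a latent tree model a Markov process runs along the edges of an unknown tree and
is observed at the $n$ leaves only. \emph{Tree model estimation} (TME) asks for the
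topology and the edge weights, given $k$ independent samples. \emph{Hidden state
inference} (HSI) asks for the state at the root of a known tree, given one sample.
When the weights lie in a fixed interval $[f,g]$, polynomially many samples always
suffice for TME~\cite{ESSW}. We ask how many a given tree really needs.

\paragraph{Steel's conjecture}
Steel~\cite{Steel01} predicted that $O(\log n)$ samples suffice when HSI is possible
at every depth. For the two-state symmetric (CFN) model this is guaranteed by the
Kesten-Stigum (KS) condition $g<\gks=\ln\sqrt2$. Mossel~\cite{Mossel04} proved the
conjecture for balanced trees and gave a polynomial lower bound for $g>\gks$.
Daskalakis, Mossel and Roch~\cite{DMR} treated general trees with discretized
weights. Mihaescu, Hill and Rao~\cite{MHR} gave a faster algorithm,
Roch~\cite{Roch} covered reversible models, and Roch and Sly~\cite{RS} analyzed
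maximum likelihood; see~\cite{RS} for the role of discretization in these results.

Our starting point is the theorem of Mossel, Roch and Sly~\cite{MRS}. For balanced
trees with arbitrary weights in $(f,g)$ and $g<\gks$, they solve TME with
$O(\log^2n)$ samples, both for Gaussian models and for reversible models with an
unknown rate matrix. They ask whether $O(\log n)$ samples are enough and whether
general trees can be handled.

All of these bounds are stated in terms of the longest edge. A tree with some edges
above $\gks$ may nevertheless be easy, and such bounds do not say which trees are.

\paragraph{Our contributions}
We prove a quantitative form of Steel's conjecture for individual trees. Let $s_*$
measure the quality of linear HSI in the worst clade. We show that
$O(s_*^{-2}\log n)$ samples suffice in both families of models of~\cite{MRS}, with no
assumption of balance, of discretization, or of the KS regime. For the Gaussian and
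CFN models we prove a matching lower bound at every tree. In these models, therefore,
logarithmically many samples suffice \emph{if and only if} $s_*$ stays bounded away
from zero.

Since no logarithmic factor is lost, the theorem also resolves intermediate regimes.
For example, with independent random weights the transition to polynomial sample
complexity occurs at $2\E e^{-2\tau}=1$. On the easy side of it the sample complexity
can be a non-integer power of $\log n$, which we determine. The special case
$g<\gks$ answers the two questions of~\cite{MRS}.

\paragraph{Further related work}
The link between root reconstruction and electrical networks is due to Evans,
Kenyon, Peres and Schulman~\cite{EKPS}; see also~\cite{PP}. Linear estimators for
general chains are studied in~\cite{MP}, and the sensitivity of likelihood-based
root estimates to the parameters in~\cite{CLRS}. Learning the leaf distribution in
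total variation is a different problem, which needs at least linearly many
samples~\cite{CDDK}.

\subsection{Definitions}

\noindent\textbf{Trees and clades.}
For $n\ge4$, let $\trees_n^{f,g}$ be the set of unrooted trees with leaf set $[n]$,
internal degrees three, and edge weights $\tau_e\in[f,g]$. Write $\tau(u,v)$ for the
length of the path $[u,v]$, and $\rho(u,v)=e^{-\tau(u,v)}$. A rooted balanced tree
with weights in $[f,g]$ becomes a member of $\trees_n^{f,2g}$ when its root is
suppressed.

Deleting an edge leaves two subtrees, each rooted at an endpoint of that edge. We
call them \emph{clades}. A clade that is not a single leaf has two child clades. A
\emph{branch at $v$} is a component of $T-v$.

\medskip\noindent\textbf{Markov models on trees.}
In the \emph{Gaussian model}, $(X_v)$ is a centered Gaussian vector with
$\E X_uX_v=\rho(u,v)$.

In the \emph{general time-reversible (GTR) model}, $Q$ is a $q\times q$ rate matrix
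with positive off-diagonal entries, reversible with respect to a distribution $\pi$,
with eigenvalues $0=\lambda_1>\lambda_2=-1\ge\lambda_3\ge\dots\ge\lambda_q$. The
states $(Z_v)$ form the tree-indexed Markov chain with marginals $\pi$ and
transition matrices $e^{\tau_eQ}$. Let $\nu^1\equiv1,\nu^2,\dots,\nu^q$ be right
eigenvectors, orthonormal in $L^2(\pi)$, and put
\[
\bX_v=(\nu^2_{Z_v},\dots,\nu^q_{Z_v}),\qquad X_v=\nu^2_{Z_v}.
\]
Again $\E X_uX_v=\rho(u,v)$. The CFN model is the case $q=2$ with $\pi$ uniform.

Let $\rates_\gamma$ be the set of such $Q$ with $\min_a\pi_a\ge\gamma$ and no
eigenvalue in the open interval $(-1-\gamma,-1)$. Every $Q$ lies in some
$\rates_\gamma$, and the eigenvalue $-1$ may have any multiplicity.

\begin{definition}[Strength]
The \emph{strength} of a clade $S$ with root $r$ is
\[
s(S)=\max_{w}\ \mathrm{Corr}\Big(X_r,\sum_{i\in S\cap[n]}w_iX_i\Big)^2 .
\]
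Its \emph{nonlinear strength} is
$\bar s(S)=\E\big|\E[\bX_r\mid\text{leaf states of }S]\big|^2$, where $\bX_r=X_r$ in
the Gaussian model. Let $s_*=s_*(T)$ and $\bar s_*$ be the minima over all clades.
\end{definition}

The strength depends only on the weighted tree. By Lemma~\ref{lem:F} below,
$1/s(S)-1$ is the effective resistance between $r$ and the leaves of $S$ in the
network of~\cite{EKPS}, where the edge from $u$ to its child $v$ has resistance
$\rho(r,v)^{-2}-\rho(r,u)^{-2}$.

\begin{definition}[Sample complexity of a tree]
A \emph{neighbor} of $T\in\trees_n^{f,g}$ is obtained by a nearest-neighbor
interchange across one internal edge, after which that edge and the four adjacent
ones receive arbitrary weights in $[f/2,2g]$. Let $k^*(T,\delta)$ be the least $k$
for which some estimator finds the correct topology from $k$ samples with probability
at least $1-\delta$, under $T$ and under each of its neighbors.
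\end{definition}

The estimator in this definition may be tailored to $T$ and $Q$, and it need not be
efficient.

\subsection{Results}

\begin{theorem}[Main Result: Gaussian and GTR Models]\label{thm:main}
Let $0<f\le g<\infty$ and $\gamma,\eps_0>0$. There are
$\kappa=\kappa(f,g,\gamma,\eps_0)$ and an algorithm with the following property. Let
$T\in\trees_n^{f,g}$ and $0<\delta<1$, and consider the Gaussian model or a GTR model
with $Q\in\rates_\gamma$. Given
\[
k\ \ge\ \kappa\,s_*(T)^{-2}\log(n/\delta)
\]
samples, with probability at least $1-\delta$ the algorithm returns the topology of
$T$ and every edge weight to within $\eps_0$. It knows only
$f,g,\gamma,\eps_0,\delta$, and runs in time polynomial in $n$ and $k$.
\end{theorem}

Running times count operations on real numbers. A constant depending on $Q$ also
enters the eigenvector estimate of~\cite[Section 3.1]{MRS}.

\begin{theorem}[Lower Bound]\label{thm:lower}
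In either model there is $c>0$, depending only on $f,g$ and $Q$, such that for all
$T\in\trees_n^{f,g}$ and $\delta\le1/4$,
\[
k^*(T,\delta)\ge c\,\bar s_*^{-2}\log(1/\delta).
\]
Moreover, if $T$ has $m\ge1$ disjoint clades, each with at least three leaves and
$\bar s\le t$, then $k^*(T,\delta)\ge c\,t^{-2}\log(m/\delta)$.
\end{theorem}

\begin{theorem}[Optimality at Every Tree]\label{thm:sharp}
In the Gaussian and CFN models, for every $T\in\trees_n^{f,g}$ and $\delta\le1/n$,
\[
k^*(T,\delta)=\Theta\big(s_*(T)^{-2}\log(1/\delta)\big),
\]
with constants depending only on $f$ and $g$. The algorithm of
Theorem~\ref{thm:main}, run with the bounds $f/2$ and $2g$, attains this order.
\end{theorem}

Bounds in terms of the longest edge follow by estimating $s_*$.

\begin{corollary}[Longest Edge]\label{cor:uniform}
On $\trees_n^{f,g}$, and on rooted balanced trees with weights in $[f,g]$, the
following numbers of samples suffice for failure probability $1/n$: $O(\log n)$ if
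$g<\gks$; $O(\log^3n)$ if $g=\gks$; and $O(n^{2(g/\gks-1)}\log n)$ if $g>\gks$.
\end{corollary}

On typical trees the last bound can be very far from the truth.

\begin{corollary}[Random Weights]\label{cor:random}
Give the balanced tree with $n=2^h$ leaves i.i.d.\ weights in $[f,g]$, where $g>\gks$
and $\P(\tau=g)>0$. In the Gaussian and CFN models, with probability tending to one,
\[
k^*(T,1/n)=\Theta\big((\log n)^{2g/\gks-1}\big)\quad\text{if }\ 2\E e^{-2\tau}>1,
\]
while $k^*(T,1/n)=n^{\Theta(1)}$ if $2\E e^{-2\tau}<1$.
\end{corollary}

\subsection{Proof Overview}

Following~\cite{Mossel04}, we alternate between estimating hidden sequences and
extending the known topology. Following~\cite{MRS}, the estimate at a vertex combines
those at its children, with coefficients measured from the data. Three difficulties
have to be overcome.

\paragraph{Reusing the samples}
The extra logarithm in~\cite{MRS} pays for fresh samples at each level. We use the
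same samples throughout and rely on symmetry. Suppose that an estimated sequence is a
function of the data in one clade, and that this function commutes with permutations
of the samples (rotations, in the Gaussian case). However it was fitted, such a
sequence interacts with the rest of the tree as a noisy copy of the root sequence
would.

\paragraph{General trees}
A subtree built by the algorithm may lack deep branches that are not yet visible, and
there are exponentially many such subtrees. We let overlapping candidates coexist and
keep the largest one at each location in the tree. A true clade always wins at its
location. The winner depends only on the data below that location, so a union bound
over polynomially many estimates is enough.

\paragraph{Accumulated error}
Outside the KS regime we cannot afford to lose a constant factor at each level.
However, the loss is quadratic in the error of the coefficients, and is typically of
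order $1/(ks_*^2)$. Information reaches a vertex along paths with $O(\log n)$ edges on
average. The total loss is therefore bounded as soon as $k$ is a large multiple of
$s_*^{-2}\log n$.

\section{Hidden State Estimation}\label{sec:hsi}

In Sections~\ref{sec:hsi} and~\ref{sec:top}, the letters $c,C$ denote positive
constants that depend only on $f,g,\gamma$ (note that $q\le1/\gamma$) and may change
from line to line. We first fix a small $\eps>0$ and then a large $\kappa$. For a
matrix $A$, we write $|A|$ for the Frobenius norm, $\|A\|$ for the operator norm,
$\sigma(A)$ for the least singular value, and $\sym A=(A+A^\top)/2$.

\begin{lemma}[Recursion for the Strength]\label{lem:F}
A leaf has strength $1$. If $S$ has root $r$ and children $S_1,S_2$ with roots
$r_1,r_2$, and $z_j=\rho(r,r_j)^2s(S_j)$, then
\[
s(S)=F(z_1,z_2):=\frac{z_1+z_2-2z_1z_2}{1-z_1z_2}.
\]
The function $F$ is increasing in each variable, $F(tz_1,tz_2)\ge tF(z_1,z_2)$ for
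$t\in[0,1]$, and
\[
z_1+z_2-2z_1z_2\le F\le z_1+z_2-z_1z_2,\qquad \frac1F\le1+\frac1{z_1+z_2}.
\]
Finally, $s_*\ge n^{-3g}$.
\end{lemma}

\begin{proof}
We may compute in the Gaussian model. The two subtrees give conditionally independent
observations of $X_r$, so their signal-to-noise ratios add:
$F/(1-F)=\sum_jz_j/(1-z_j)$. This gives the formula, monotonicity and the bound on
$1/F$. The lower bound on $F$ is immediate, and the upper bound follows from
$1-F=(1-z_1)(1-z_2)/(1-z_1z_2)$. The derivative of $F(tz_1,tz_2)/t$ in $t$ has the
sign of $-z_1z_2(1-tz_1)(1-tz_2)$. Lastly, every clade has a leaf within $\log_2n$
edges of its root, and $e^{-2g\log_2n}\ge n^{-3g}$.
\end{proof}

The algorithm uses the parameters
\[
\Lambda=\log(n/\delta),\qquad
s_0=\max\big\{n^{-3g},(\kappa\Lambda/k)^{1/2}\big\},\qquad \eta=\eps s_0 .
\]
Under the hypothesis of Theorem~\ref{thm:main},
\begin{equation}\label{eq:param}
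n^{-3g}\le s_0\le s_*,\qquad k\eta^2\ge\kappa\eps^2\Lambda .
\end{equation}

\subsection{Estimating the Slow Eigenspace}\label{sec:eigen}

Let $d$ be the multiplicity of the eigenvalue $-1$, with $d=1$ in the Gaussian model.
The reader may wish to take $d=1$ on a first reading.

In the GTR model we estimate this eigenspace essentially as in~\cite{MRS}, from a
separate set of $k$ samples. This only doubles $\kappa$. For each pair of leaves
$a,b$, empirical frequencies give a symmetric estimate of
$\mathrm{diag}(\pi)^{1/2}e^{\tau(a,b)Q}\mathrm{diag}(\pi)^{-1/2}$. By Hoeffding's
inequality, with probability $1-\delta/3$ all these estimates, and that of $\pi$, have
error at most $\eta$.

Choose the pair with the largest estimated second eigenvalue. As $T$ has two leaves
with a common neighbor, this pair has $2f\le\tau(a,b)\le2g+1$. The eigenvalue
$e^{-\tau(a,b)}$ is then at distance at least $c$ from the rest of the spectrum. Hence
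we can read off $d$, and by the Davis-Kahan theorem we obtain vectors
$\hat\nu^2,\dots,\hat\nu^{d+1}$ within $C\eta$ of an orthonormal basis of the
eigenspace. We take this basis as $\nu^2,\dots,\nu^{d+1}$, and condition from now on
on a successful outcome of this step.

\subsection{Probes}

In the GTR model, a \emph{symmetry} is a permutation of the $k$ samples, and to
\emph{center} a matrix with $k$ rows is to subtract from each column its mean. In the
Gaussian model, a symmetry is an orthogonal transformation of $\mathbb R^k$, and
centering does nothing. Applying one symmetry at all vertices preserves the joint law
of the samples.

\begin{definition}[Probe]
A \emph{probe} of a clade $S$ is a centered $k\times d$ matrix $P$ with $|P|\le1$,
given by a measurable function of the samples at the leaves of $S$ that commutes with
all symmetries.
\end{definition}

Let $\Xi_v$ be obtained by centering the matrix with rows $k^{-1/2}\bX_v^\ell$,
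$\ell\in[k]$, and let $\Pi_v$ be the orthogonal projection onto its column space. For
a $k\times d$ matrix $P$, let $A_v(P)$ consist of the first $d$ rows of
$\Xi_v^\top P$, and $A^\perp_v(P)$ of the remaining rows, if any. The quality of $P$
as an estimate of the sequence at $v$ is measured by
\[
\sigma_v(P)=\sigma(A_v(P)).
\]
We have $\E[\bX_v\mid\text{state at }u]=\Theta(u,v)\bX_u$ for a diagonal matrix
$\Theta(u,v)$. Its first $d$ entries equal $\rho(u,v)$. For $u\ne v$ the others are at
most $\theta\rho(u,v)$, where $\theta=e^{-\gamma f}<1$.

\begin{lemma}[Moving a Probe]\label{lem:edge}
Let $P$ be a probe of a clade $S$ with root $r$, and let $v\notin S$. Conditionally on
the samples at all vertices of $S$, for all $t>0$,
\[
\P\big(\|\Xi_v^\top P-\Theta(r,v)\Xi_r^\top P\|>t\big)\le Ce^{-ckt^2}.
\]
\end{lemma}

\begin{proof}
As $P$ is centered, the centering of $\Xi_v$ and $\Xi_r$ has no effect. Each entry is
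then $k^{-1/2}\sum_\ell P_{\ell j}\xi_\ell$, where the $\xi_\ell$ are conditionally
independent with mean zero, and are bounded by $C$ or Gaussian with variance at most
one.
\end{proof}

In the GTR model a probe may have a few very large rows, so we trim products of
probes. Writing $P_\ell$ for the $\ell$th row, put
\[
I_t(P,P')=\Big\{\ell:|P_\ell||P'_\ell|>\frac1{kt}\Big\},\qquad
M_t(P,P')=\sum_{\ell\notin I_t(P,P')}P_\ell^\top P'_\ell .
\]
Call $v$ \emph{regular} if each state occurs in at least $\gamma k/2$ of the samples
at $v$. In the Gaussian model we set $I_t=\emptyset$ and call every vertex regular.

\begin{lemma}[Products of Probes]\label{lem:vertex}
Let $U$ be a branch at $v$. Let $P$ be a probe of a clade inside $U$, and $P'$ a probe
of a clade disjoint from $U$. Condition on the samples at all vertices outside $U$,
and suppose that $v$ is regular. There is a constant $C_1$ such that for each $t>0$,
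with probability at least $1-Ce^{-kt^2}$,
\begin{equation}\label{eq:trim}
\|M_t(P,P')-P^\top\Pi_vP'\|\le C_1t,\qquad |I_t(P,P')|\le C_1kt^2 .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $P'$ is fixed by the conditioning. By the Markov property, the conditional
law of $P$ is invariant under the symmetries that fix the sequence at $v$. We may
therefore fix $P$ as well and apply to it a uniformly random such symmetry.

In the Gaussian model, $(I-\Pi_v)P$ is then uniform on a sphere of radius at most one
in a space of dimension $k-1$. The claim follows from the Gaussian tail of one
coordinate of such a vector.

In the GTR model, the rows of $P$ are permuted uniformly and independently within the
classes $J_a=\{\ell:Z_v^\ell=a\}$. On centered matrices $\Pi_v$ averages over these
classes, so the untrimmed product has mean $P^\top\Pi_vP'$. Also
\[
V:=\sum_a\frac1{|J_a|}\sum_{\ell,m\in J_a}|P_\ell|^2|P'_m|^2\le\frac2{\gamma k}.
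\]
Hence trimming changes the mean by at most $ktV\le Ct$, and
$\E|I_t|\le k^2t^2V\le Ckt^2$.

We use the following inequality~\cite[Theorem 4.3]{BDR}; see also~\cite{Albert}. For a
real $N\times N$ array $(a_{ij})$ and a uniform permutation $\varpi$, the sum
$\sum_ia_{i\varpi(i)}$ deviates from its mean by at least $u$ with probability at most
\[
4\exp\Big(-\frac{c_0u^2}{N^{-1}\sum_{ij}a_{ij}^2+u\max_{ij}|a_{ij}|}\Big),
\]
where $c_0>0$ is absolute. Apply it in each class. For an entry of $M_t$ the
denominator is at most $V+u/(kt)$, and we take $u=Ct$. For $|I_t|$ it is at most
$Ckt^2+u$, and we take $u=Ckt^2$.
\end{proof}

We need one estimate that is accurate at all confidence levels at once. We obtain it
by Lepski's method, as is done for mean estimation in~\cite{DLLO}. Let
$t_j=2^j/\sqrt k$ for $0\le j\le\lceil\log_2k\rceil$. Define
$\ip{P}{P'}=M_{t_j}(P,P')$, where $j$ is the least index such that
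$\|M_{t_j}-M_{t_i}\|\le2C_1t_i$ for all $i\ge j$. Put
\[
D_v(P,P')=\|\ip{P}{P'}-P^\top\Pi_vP'\|\ \mathbf 1\{v\text{ is regular}\},
\]
which is symmetric in $P,P'$. If~\eqref{eq:trim} holds for all $t_i$ with $i\ge j$,
then the selected index is at most $j$ and $D_v\le3C_1t_j$. Also $D_v\le2$ always. So
in the setting of Lemma~\ref{lem:vertex}, conditionally on the samples outside $U$,
\begin{equation}\label{eq:D}
\P(D_v(P,P')>t)\le Ce^{-ckt^2}\qquad\text{for all }t>0 .
\end{equation}

\subsection{Recursive Estimator}\label{sec:join}

The \emph{leaf probe} $Y_i$ is obtained by centering the matrix with rows
$(\hat\nu^2_{Z_i^\ell},\dots,\hat\nu^{d+1}_{Z_i^\ell})$, or $X_i^\ell$ in the Gaussian
model, and scaling it to Frobenius norm one. Here and below a zero matrix is left
unscaled.

A \emph{block} is a rooted binary tree on a subset of $[n]$. It is either a leaf or
the \emph{join} $B*B'$ of two blocks with disjoint leaf sets. A join has two
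\emph{ends}, one belonging to $B$ and one to $B'$. A leaf has one end, which we list
twice. Each end carries a matrix, called its probe, and a triple of matrices, called
its \emph{tripod}. The \emph{first probe} of a block is the probe on the side of its
smallest label.

An end that belongs to a leaf $i$ has probe $Y_i$ and tripod $(Y_i,Y_i,Y_i)$. Now let
$B=B_1*B_2$ have probes $P_1,P_2$. The end of $B*B'$ that belongs to $B$ has tripod
$(R_1,R_2,R_3)$, the first probes of $B_1,B_2,B'$. Its probe $Y$ is computed as
follows.

\begin{enumerate}
\item \textbf{Measuring the signal.} For $j=1,2$, put
\[
\widehat A_j=\Big(\sym\big[\ip{R_3}{R_2}\ip{R_1}{R_2}^{-1}\ip{R_1}{R_3}\big]\Big)^{-1/2}
\ip{R_3}{P_j},\qquad w_j=\sigma(\widehat A_j).
\]
\item \textbf{Choosing the coefficients.} Take a singular value decomposition
$\widehat A_j=U\Delta V^\top$. Let $K$ be diagonal, with $K_{ii}=1/2$ if
$\Delta_{ii}\ge4w_j$ and $K_{ii}=1$ otherwise. Let $\Gamma_j$ be $w_jVKU^\top$, with
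entries rounded to multiples of $\eta^2$. If something is undefined, or an entry lies
outside $[-2,2]$, set $w_j=0$ and $\Gamma_j=0$.
\item \textbf{Combining.} Let $P_j^\circ$ be $P_j$ with the rows in
$I_\eta(P_1,P_2)$ set to zero. Obtain $Y$ by centering
$W=P_1^\circ\Gamma_1+P_2^\circ\Gamma_2$ and scaling it to Frobenius norm one.
\end{enumerate}

Step 1 is a three-point identity in the spirit of~\cite{Chang}. For $d=1$, Step 2 just
weights each child by its estimated signal. For $d>1$ it also rotates the two children
into a common frame and keeps the condition number bounded. The next lemma shows that
the cost of doing so is quadratic in the estimation error.

\begin{lemma}[Alignment]\label{lem:align}
Suppose that $\|A\|\le6\sigma(A)$ and $\|\widehat A-A\|\le\beta\sigma(A)$, with
$\sigma(A)>0$ and $\beta$ small. Let $w=\sigma(\widehat A)$ and let
$\Gamma=wVKU^\top$ be built from $\widehat A$ as in Step 2, without rounding. Then
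\[
\sym(A\Gamma)\succeq(1-C\beta^2)\,w\sigma(A)I,\qquad
\|A\Gamma\|\le(4+C\beta)\,w\sigma(A).
\]
\end{lemma}

\begin{proof}
Rescaling and replacing $A$ by $U^\top AV$, we may assume $\sigma(A)=1$ and $U=V=I$.
Then $|w-1|\le\beta$, and $AK$ is within $\beta$ of the diagonal matrix $\Delta K$,
whose entries lie in $[w,4w]$. This gives the second bound.

Split a vector as $\xi=\xi'+\xi''$, where $\xi''$ is its part on the coordinates with
$K_{ii}=1/2$. Since $\Delta\xi'\perp\Delta\xi''$ and $|A\xi''|\ge3.5|\xi''|$,
\[
|AK\xi|^2\ge|\xi'|^2-C\beta|\xi'||\xi''|+3|\xi''|^2\ge(1-C\beta^2)|\xi|^2 .
\]
So the polar decomposition of $AK$ has the form $Ge^{2\Omega}$, with $G$ symmetric,
$G\succeq(1-C\beta^2)I$, and $\Omega$ skew-symmetric. Here $\|\Omega\|\le C\beta$,
because $AK$ is within $\beta$ of $\Delta K$. For a unit vector $\xi=e^{-\Omega}y$,
\[
\xi^\top AK\xi=y^\top e^\Omega Ge^\Omega y
=y^\top Gy+y^\top(\Omega G+G\Omega)y+O(\beta^2).
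\]
The middle term vanishes, since $\Omega G+G\Omega$ is skew-symmetric.
\end{proof}

\section{Topology Reconstruction}\label{sec:top}

\subsection{Algorithm}

We measure distances between ends by determinants, as in~\cite{Steel94}. Write
$[P,P']=|\det\ip{P}{P'}|^{1/d}$. For a tripod $(R_1,R_2,R_3)$, let
\[
\hat\alpha_1=\big([R_1,R_2][R_1,R_3]/[R_2,R_3]\big)^{1/2},
\]
and define $\hat\alpha_2,\hat\alpha_3$ symmetrically. For the tripod of a leaf, set
$\hat\alpha_i=d^{-1/2}$ instead. For two ends $u,v$ with tripods $(R_i)$ and $(R'_j)$,
put
\[
\hat\rho(u,v)=\med_{i\le3}\ \med_{j\le3}\ \frac{[R_i,R'_j]}{\hat\alpha_i\hat\alpha'_j},
\qquad\hat\tau=-\ln\hat\rho,
\]
where $\med$ denotes the median. If both ends belong to the same leaf, set
$\hat\rho=1$.

Let $\mu=1/(800d)$ and $\omega=(\mu e^{-2g}s_0/8)^{1/2}$. Suppose that $B$ has ends
$a_1,a_2$ and $B'$ has ends $a_1',a_2'$. The join $B*B'$ is \emph{accepted} if all
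quantities below are defined and the following conditions hold.
\begin{itemize}
\item[(A1)] $\displaystyle e^{-4g-1}\le
\frac{\hat\rho(a_1,a_1')\,\hat\rho(a_2,a_2')}{\hat\rho(a_1,a_2)\,\hat\rho(a_1',a_2')}
\le e^{-f}$.
\item[(A2)] If $B$ is not a leaf, then
$|\hat\tau(a_1,a_1')-\hat\tau(a_2,a_1')|\le\hat\tau(a_1,a_2)-f$. The same holds with
$B$ and $B'$ exchanged.
\item[(A3)] All the numbers $w_j$ computed for the two new ends are at least $\omega$.
\end{itemize}
Two joins are \emph{equivalent} if their ends can be matched so that
$\hat\rho\ge e^{-f/2}$ for both pairs. The algorithm is shown in
Figure~\ref{fig:algo}. It clearly runs in polynomial time.

\begin{figure}[ht]
\centering
\framebox{\begin{minipage}{0.92\textwidth}\small
\textbf{Algorithm.} Let $\bcal_0$ consist of the $n$ leaves. For $t=1,\dots,n$:
\begin{enumerate}
\item List the accepted joins of pairs of blocks in $\bcal_{t-1}$ by decreasing number
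of leaves. Break ties by a fixed order on leaf-labeled rooted trees.
\item Go through the list and keep each join unless an equivalent one has already been
kept. Abort if more than $4n^2$ are kept.
\item Let $\bcal_t$ consist of the kept joins and the $n$ leaves.
\end{enumerate}
Output a block of $\bcal_n$ with $n$ leaves, with its root suppressed. Its vertices
correspond to ends of its sub-blocks; give each edge the weight $\hat\tau$ between the
corresponding ends.
\end{minipage}}
\caption{Tree-building algorithm.}\label{fig:algo}
\end{figure}

\subsection{The Ideal Process}

For the analysis we define a version of the algorithm that knows $T$. Each of its
blocks has a \emph{core}, a path of $T$ whose endpoints we identify with the ends of
the block. The core of a leaf is the leaf itself.

Two blocks $B,B'$ are \emph{in position} if their cores are disjoint and the path
$[x,x']$ connecting the cores meets each of them at an interior vertex, unless that
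core is a leaf. In this case $[x,x']$ is the core of $B*B'$. Its \emph{end clades}
$S_x,S_{x'}$ are the clades rooted at $x,x'$ that point away from each other. If $B$
is not a leaf, its two end clades lie in the two branches at $x$ inside $S_x$. By
induction, the leaves of $B$ lie in $S_x$ and those of $B'$ in $S_{x'}$.

The \emph{ideal process} is the algorithm with two changes. It considers only pairs in
position, and it calls two joins equivalent exactly when they have the same core. It
never aborts, because $T$ has fewer than $2n$ vertices.

The block kept for the core $[x,x']$ in round $t$, or its absence, is determined by
blocks of round $t-1$ whose end clades lie in $S_x\cup S_{x'}$. All tests are
invariant under symmetries. By induction, \emph{this block is a function of the
samples at the leaves of $S_x\cup S_{x'}$, and its probes commute with symmetries.}

We can therefore fix a family $\pcal$ of probes in advance. Take a round $t$, a path
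$[a_1,a_2]$, an interior vertex $x$ of it, and any two matrices $\Gamma_1,\Gamma_2$
with entries in $\eta^2\mathbb Z\cap[-2,2]$. Apply Step 3 of Section~\ref{sec:join},
with these matrices, to the probes of the block kept for $[a_1,a_2]$ in round $t$; use
the zero matrix if there is no such block. The result is a probe of the clade rooted
at $x$ that contains $[a_1,a_2]$. Let $\pcal$ consist of these probes and the leaf
probes.

By~\eqref{eq:param}, $\pcal$ has polynomial size, with an exponent independent of
$\kappa$. At each end of each join formed by the ideal process, the probe coincides
with a member of $\pcal$ assigned to the corresponding end clade.

Let $\ecal$ be the event that the following hold.
\begin{itemize}
\item[(E1)] Every vertex $v$ is regular and satisfies $\|\Xi_v^\top\Xi_v-I\|\le\eta$.
\item[(E2)] $\|\Xi_v^\top P-\Theta(r,v)\Xi_r^\top P\|\le\eta$ whenever $P\in\pcal$ is
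assigned to a clade with root $r$ and $v$ is outside that clade.
\item[(E3)] $D_v(P,P')\le\eta$, and \eqref{eq:trim} holds with $t=\eta$, whenever
$P,P'\in\pcal$ have disjoint clades and $v$ is on the path between their roots.
\end{itemize}
Standard concentration gives (E1), Lemma~\ref{lem:edge} gives (E2), and
Lemma~\ref{lem:vertex} with~\eqref{eq:D} gives (E3). By~\eqref{eq:param} and a union
bound, $\P(\ecal)\ge1-\delta/3$ for large $\kappa$. In the rest of this subsection and
in the next one we work on $\ecal$.

\begin{definition}[Soundness]
A probe $P\in\pcal$ whose clade has root $r$ is \emph{sound} if
\[
\sigma_r(P)\ge\omega/2,\qquad\|A_r(P)\|\le5\sigma_r(P),\qquad
\|A_r^\perp(P)\|\le\sqrt\eta\,\sigma_r(P).
\]
A block formed by the ideal process is sound if it and all its sub-blocks have sound
probes and cores of length at most $L=2g+1$.
\end{definition}

Leaves are sound, since $A_i(Y_i)=d^{-1/2}I+O(\eta)$ and $A_i^\perp(Y_i)=O(\eta)$ by
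(E1). Let $P$ be sound, and let $v$ be outside its clade and within distance $2L$ of
its root. Since $\eta=\sqrt\eps\sqrt{\eta s_0}$, (E2) gives
\begin{equation}\label{eq:near}
\sigma_v(P)\ge c\sqrt{s_0},\quad\|A_v(P)\|\le6\sigma_v(P),\quad
\|A_v^\perp(P)\|\le(\theta+C\sqrt\eps)\sqrt\eta\,\sigma_v(P).
\end{equation}

Next let $P,P'$ be sound with disjoint clades. Suppose that the path from the root of
$P$ to the root of $P'$ visits $u$ and then $v$, possibly with $u=v$, where $u$ is
within $2L$ of the first root and $v$ is within $2L$ of the second. We have
$P^\top\Pi_uP'=(\Xi_u^\top P)^\top(\Xi_u^\top\Xi_u)^{-1}\Xi_u^\top P'$. The parts
$A^\perp$ contribute a relative error $O(\eta)$ to this product. So (E1)--(E3)
and~\eqref{eq:near} give
\begin{equation}\label{eq:product}
\ip{P}{P'}=A_u(P)^\top\big(\rho(u,v)I+E\big)A_v(P'),\qquad\|E\|\le C\eps .
\end{equation}
When $u=v$ no probe has to be moved from $v$ to $u$, and we get the finer bound
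\begin{equation}\label{eq:fine}
\|E\|\le C\big(D_v(P,P')/s_0+\eta\big).
\end{equation}

\begin{proposition}[Distances Between Ends]\label{prop:dist}
If $u,v$ are ends of sound blocks, then $|\hat\rho(u,v)-\rho(u,v)|\le C\eps$.
\end{proposition}

\begin{proof}
The probes of a tripod at an internal vertex $u$ have their clades in three different
branches at $u$, with roots within distance $2L$ of $u$. By~\eqref{eq:product},
$\hat\alpha_i=(1+O(\eps))|\det A_u(R_i)|^{1/d}$. This also holds at a leaf.

The case where $u=v$ is a leaf is trivial. In all other cases there are at least two
indices $i$ for each of which~\eqref{eq:product} applies to $(R_i,R'_j)$ for at least
two indices $j$. Indeed, if $u\ne v$ we discard the branch at $u$ containing $v$ and
the branch at $v$ containing $u$. If $u=v$ we discard the pairs in a common branch.
The singular values of $\rho(u,v)I+E$ are within $\|E\|$ of $\rho(u,v)$, so each
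remaining ratio is $\rho(u,v)+O(\eps)$. The same is then true of the median of
medians.
\end{proof}

\subsection{Analysis of One Join}

Write $H(y_1,y_2)=y_1y_2/(y_1+y_2)$. This function is homogeneous of degree one, and
it is increasing and $1$-Lipschitz in each variable.

\begin{proposition}[Recursive Estimator]\label{prop:join}
Let $B=B_1*B_2$ and $B'$ be sound blocks in position, connected by a path $[x,x']$ of
length at most $L$. Use the notation of Section~\ref{sec:join}, and put
$\sigma_j=\sigma_x(P_j)$.
\begin{enumerate}
\item[(a)] We have $w_j=(1+O(\eps))\sigma_j$. If $w_1,w_2\ge\omega$, then $Y$ is sound.
\item[(b)] Let $p$ be the neighbor of $x$ on $[x,x']$. Let $D$ be the largest value of
$D_x$ over the five products used in Step 1, and let
$\zeta=\max_j\|A_p(P_j)-\rho(x,p)A_x(P_j)\|$. Then
\[
\sigma_p(Y)^2\ge\rho(x,p)^2\,\frac{y_1+y_2}{1+400d\,H(y_1,y_2)}
\]
for some $y_j\ge\sigma_j^2\exp\big(-C_2\eta-C_2(D^2+\zeta^2)/\eta^2\big)$, where $C_2$
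is a constant.
\end{enumerate}
\end{proposition}

\begin{proof}
On $\ecal$ we have $D\le\eta$ and $\zeta\le2\eta$. Also $\sigma_j\ge c\sqrt{s_0}$
by~\eqref{eq:near}.

Write $A_j=A_x(P_j)$ and $A=A_x(R_3)$. If the errors $E$ in~\eqref{eq:product} were
zero, the matrix inside $\sym$ in Step 1 would be $A^\top A$. We would then have
$\widehat A_j=O_xA_j$, where $O_x=(A^\top A)^{-1/2}A^\top$ is orthogonal and does not
depend on $j$. All the matrices involved have bounded condition number,
so~\eqref{eq:fine} gives
\[
\|\widehat A_j-O_xA_j\|\le\beta\sigma_j,\qquad\beta:=C(D/s_0+\eta)\le C\eps .
\]
In particular $|w_j-\sigma_j|\le\beta\sigma_j$.

Put $\bar w_j=(1+\eta)w_j$. Rounding moves $\Gamma_j$ by at most
$d\eta^2\le\eta w_j$. Hence $\|\Gamma_j\|\le\bar w_j$, and by Lemma~\ref{lem:align},
\[
\sym(O_xA_j\Gamma_j)\succeq(1-C\beta^2-C\eta)\bar w_j\sigma_jI,\qquad
\|A_j\Gamma_j\|\le(4+C\eps)\bar w_j\sigma_j .
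\]

Let $u_j=|P_j-P_j^\circ|^2$, which is zero in the Gaussian model. In the GTR model at
most $C_1k\eta^2$ rows are removed, and each row of $\Xi_v$ has norm at most
$C/\sqrt k$. So in both models
$\|\Xi_v^\top(P_j-P_j^\circ)\|\le C\eta\sqrt{u_j}$ for every $v$. The least singular
value of a matrix is at least the least eigenvalue of its symmetric part. Applying
this to $O_xA_v(W)$ gives, for $v\in\{x,p\}$,
\begin{equation}\label{eq:signal}
\frac{\sigma_v(W)}{\rho(x,v)}\ge
\sum_{j=1,2}\bar w_j\Big[(1-C\beta^2-C\eta)\sigma_j-C\zeta-C\eta\sqrt{u_j}\Big].
\end{equation}
Centering $W$ leaves $\Xi_v^\top W$ unchanged and does not increase $|W|$.

\emph{Proof of (a).} Let $m=\sum_j\bar w_j\sigma_j$. By~\eqref{eq:signal}, the bounds
preceding it, and~\eqref{eq:near},
\[
\sigma_x(W)\ge(1-C\eps)m,\quad\|A_x(W)\|\le(4+C\eps)m,\quad
\|A_x^\perp(W)\|\le(\theta+C\sqrt\eps)\sqrt\eta\,m .
\]
As $\theta<1$, the last two conditions of soundness hold for small $\eps$. The first
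follows from $|W|\le\bar w_1+\bar w_2$ and $\sigma_j\ge(1-C\eps)\omega$.

\emph{Proof of (b).} We have
\[
2\bar w_j\sigma_j=\bar w_j^2+\sigma_j^2-(\bar w_j-\sigma_j)^2,\qquad
2C\bar w_j\eta\sqrt{u_j}\le\bar w_j^2u_j+C^2\eta^2 .
\]
So twice the $j$th term of~\eqref{eq:signal} is at least $\bar w_j^2(1-u_j)+y_j$, where
\[
y_j=\sigma_j^2\big(1-C\beta^2-C\eta-C\zeta/\sqrt{s_0}\big)=(1-O(\eps))\sigma_j^2 .
\]
The stated bound on $y_j$ follows from $\beta^2\le C(D^2/\eta^2+\eta)$ and
$\zeta/\sqrt{s_0}\le\eta+\zeta^2/\eta^2$.

Put $b=\sum_j\bar w_j^2(1-u_j)$. By (E3) and~\eqref{eq:near}, the matrix
$(P_1^\circ)^\top P_2^\circ=M_\eta(P_1,P_2)$ has norm at most
$36\sigma_1\sigma_2+C\eta\le40\sigma_1\sigma_2$. Therefore
\[
|W|^2\le b+80d\,\bar w_1\bar w_2\sigma_1\sigma_2\le b+100d\,y_1y_2 .
\]
Together with~\eqref{eq:signal} for $v=p$, this gives
\[
\frac{\rho(x,p)^2}{\sigma_p(Y)^2}\le\frac{4b+400d\,y_1y_2}{(b+y_1+y_2)^2}
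\le\frac1{y_1+y_2}+\frac{400d\,y_1y_2}{(y_1+y_2)^2}.\qedhere
\]
\end{proof}

\begin{proposition}[Simulation]\label{prop:sim}
On $\ecal$ the algorithm coincides with the ideal process, and all its blocks are
sound. Two sound blocks in position whose cores are at distance at most $2g$ pass
(A1) and (A2).
\end{proposition}

\begin{proof}
We use induction on the round. Let $B,B'$ be sound. By Proposition~\ref{prop:dist},
the ratio in (A1) is within $C\eps$ of the same ratio with $\rho$ in place of
$\hat\rho$. If the cores meet, the latter is at least $1$ by the triangle inequality.
If they are disjoint and connected by $[x,x']$, it equals $\rho(x,x')^2\le e^{-2f}$.
Thus (A1) holds for disjoint cores with $\tau(x,x')\le2g$. Conversely, (A1) implies
that the cores are disjoint and $\tau(x,x')\le L$.

In that case all distances in (A2) are at most $3L$ and are estimated within $C\eps$.
Moreover
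\[
\tau(a_1,a_2)-|\tau(a_1,a_1')-\tau(a_2,a_1')|=2\min_j\tau(a_j,x),
\]
which is at least $2f$ if $x$ is interior to $[a_1,a_2]$, and zero otherwise. So, given
(A1), condition (A2) says exactly that the blocks are in position.

By (A3) and Proposition~\ref{prop:join}(a), accepted joins are sound. Distinct
vertices have $\rho\le e^{-f}$, so by Proposition~\ref{prop:dist} two accepted joins
are equivalent exactly when they have the same core.
\end{proof}

\subsection{True Clades Are Accepted}

Root $T$ at leaf $1$, and let $o$ be the neighbor of that leaf. For $v\ne1$, let $S_v$
be the clade below $v$, and let $B_v$ be the block with the leaves and shape of $S_v$.
The probes of $B_v$ and of its sub-blocks are defined whether or not the algorithm
forms $B_v$, and they are probes of $S_v$.

For $v\notin\{1,o\}$ with parent $p$, put $z_v=\rho(v,p)^2s(S_v)$, and let $Y_v$ be
the probe of $B_p$ at the end belonging to $B_v$. If $v$ is internal, let
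$N_v=D^2+\zeta^2$, with $D$ and $\zeta$ defined as in Proposition~\ref{prop:join}(b)
for the computation of $Y_v$.

Set $G_v=1$ at leaves. For an internal $v\ne o$ with children $v_1,v_2$, set
\[
G_v=e^{-C_2N_v/\eta^2}\ \frac{z_{v_1}G_{v_1}+z_{v_2}G_{v_2}}{z_{v_1}+z_{v_2}} .
\]
This number records the loss caused by estimation errors at and below $v$.

\begin{proposition}[Accumulated Loss]\label{prop:loss}
For large $\kappa$, the event $\ecal'$ that $G_v\ge1/2$ for all $v\notin\{1,o\}$ has
probability at least $1-\delta/3$.
\end{proposition}

\begin{proof}
Let $\fcal_v$ be generated by the samples at all vertices of $S_v$. Write
$N_v\le N_v'+N_v''$, where $N_v''=D_v(R_1,R_2)^2$ and $N'_v$ is the sum of $\zeta^2$
and the four terms $D_v(R_3,\cdot)^2$.

The variable $N'_v$ is $\fcal_p$-measurable, where $p$ is the parent of $v$. As $R_3$
is a probe of the sibling clade, Lemma~\ref{lem:edge} and~\eqref{eq:D} give
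$\E[e^{ckN_v'}\mid\fcal_v]\le C$. The variable $N_v''$ is $\fcal_v$-measurable, and
\eqref{eq:D} gives $\E[e^{ckN_v''}\mid\fcal_u]\le C$ for either child $u$ of $v$.

Consider an upward path with $m$ edges that starts at a leaf and ends below $o$.
Successive conditioning and the Cauchy-Schwarz inequality give
$\E\exp(ck\sum_uN_u)\le C^m$, where the sum is over the non-leaf vertices of the path.
There are at most $n^2$ such paths. So with probability $1-\delta/3$, all of them
satisfy
\begin{equation}\label{eq:path}
k\sum_uN_u\le C(m+\Lambda).
\end{equation}

Now fix samples for which~\eqref{eq:path} holds. Walk down from $v$ to a leaf, each
time choosing a child $u$ with probability proportional to $z_u$. Let $\mathsf E$
denote expectation over this walk, and let $m$ be its number of steps. Then
$G_v=\mathsf E\exp(-C_2\sum_uN_u/\eta^2)$.

By Lemma~\ref{lem:F}, a step from $u'$ to $u$ has probability at most
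$e^{-2f}s(S_u)/s(S_{u'})$. So a leaf $m$ steps below $v$ is reached with probability
at most $e^{-2fm}/s_*$. Thus $\mathsf Ee^{2fm}\le n/s_*\le n^{1+3g}$, and
$\mathsf Em\le C\log n$. By Jensen's inequality, \eqref{eq:path} and~\eqref{eq:param},
\[
G_v\ge\exp\Big(-\frac{C(\mathsf Em+\Lambda)}{k\eta^2}\Big)
\ge\exp\Big(-\frac C{\kappa\eps^2}\Big)\ge\frac12 .\qedhere
\]
\end{proof}

Call a join of the ideal process \emph{full} if it contains all leaves of its two end
clades. A full join has the true shape on each side. Indeed, if a non-leaf block $B$
contains all leaves of $S_x$, then the end clades of $B$ must be the two children of
$S_x$, so $B$ is full in turn. In particular each core has at most one full join, and
it is larger than every other join with that core.

\begin{proposition}[True Clades]\label{prop:true}
On $\ecal\cap\ecal'$ the following holds for every vertex $p\ne1$. The block $B_p$
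belongs to $\bcal_t$ whenever $t$ is at least the height of $S_p$, and each child $v$
of $p$ satisfies
\begin{equation}\label{eq:strong}
\sigma_p(Y_v)^2\ge\mu G_vz_v\ge4\omega^2 .
\end{equation}
\end{proposition}

\begin{proof}
The second inequality holds because $G_v\ge1/2$ and $z_v\ge e^{-2g}s_0$. For the rest
we use induction on the height. There is nothing to prove for a leaf.

Let $p$ have children $v,v'$. The blocks $B_v,B_{v'}$ are in position and connected by
$[v,v']$, so they pass (A1) and (A2). They pass (A3) by
Proposition~\ref{prop:join}(a) and by~\eqref{eq:strong} for the children of $v$ and
$v'$. Their join $B_p$ is full, and hence it is kept.

If $v$ is a leaf, (E2) gives $\sigma_p(Y_v)^2\ge z_v/(2d)$, which
implies~\eqref{eq:strong}. Otherwise let $v_1,v_2$ be the children of $v$, and write
$z_j=z_{v_j}$ and $h=H(z_1,z_2)$. By induction, the numbers $y_j$ of
Proposition~\ref{prop:join}(b) satisfy
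\[
y_j\ge y_j^-:=\mu G_{v_j}z_j\,e^{-C_2\eta-C_2N_v/\eta^2}.
\]
Put $b=\sum_j(y_j-y_j^-)$. Then $H(y_1,y_2)\le\mu h+b$. Since
$y_1^-+y_2^-\le2\mu=1/(400d)$,
\[
\frac{y_1+y_2}{1+400d\,H(y_1,y_2)}
\ge\frac{y_1^-+y_2^-+b}{1+h/2+400d\,b}
\ge\frac{y_1^-+y_2^-}{1+h/2}
=\frac{\mu G_v(z_1+z_2)e^{-C_2\eta}}{1+h/2}.
\]
Lemma~\ref{lem:F} gives $s(S_v)\le(z_1+z_2)(1-h)$. Also $h\ge e^{-2g}s_0/2$, so for
small $\eps$,
\[
(1-h)(1+h/2)\le1-h/2\le e^{-C_2\eta}.
\]
The right side of the previous display is therefore at least $\mu G_vs(S_v)$, and
Proposition~\ref{prop:join}(b) yields~\eqref{eq:strong}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

With probability at least $1-\delta$, the step of Section~\ref{sec:eigen} succeeds and
$\ecal\cap\ecal'$ holds. Then $B_o\in\bcal_{n-1}$ by Proposition~\ref{prop:true}. The
join of $B_o$ with leaf $1$ is accepted, by Proposition~\ref{prop:sim},
Proposition~\ref{prop:join}(a) and~\eqref{eq:strong}. So $\bcal_n$ contains a block
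with $n$ leaves. Any such block is full and therefore has the topology of $T$. By
Proposition~\ref{prop:dist}, each weight is estimated within $C\eps$, which is at most
$\eps_0$ for small $\eps$. \qed

\section{Optimality and Consequences}

In this section constants may depend on $f,g,Q$ and, for random weights, on their law.

\subsection{Proof of Theorem~\ref{thm:lower}}

As in~\cite{Mossel04,MRS}, we rearrange subtrees whose roots are hard to infer. On a
general tree there may be very informative leaves just outside a weak clade. We
therefore preserve all distances from the root of the clade to its leaves, which
cancels the first-order terms.

\begin{proposition}[A Close Neighbor]\label{prop:kl}
Let $S$ be a clade with at least three leaves. There is a neighbor $T'$ of $T$,
obtained by an interchange across an edge of $S$, whose leaf distribution satisfies
$\mathrm{KL}(T'\,\|\,T)\le C\bar s(S)^2$.
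\end{proposition}

\begin{proof}
Let $u$ be the root of $S$, and write $S=(S_1,(S_2,S_3))$, where $S_j$ has root $r_j$.
In $T'$ replace this by $((S_1,S_2),S_3)$. Give the new internal edge weight $f/2$,
and choose the three edges above the $r_j$ so that each $\tau(u,r_j)$ is unchanged.
The new weights lie in $[f/2,2g]$.

Using only the leaves of $S_j$ to predict $\bX_u$ shows that
$\bar s(S_j)\le C\bar s(S)$. By the Markov property and data processing, it suffices
to compare the two joint laws of the state at $u$ and the leaf states of $S$.

\emph{Gaussian model.} Let $V_j$ be the best linear estimate of $X_{r_j}$ from the
leaves of $S_j$, scaled to unit variance. Regress these leaves on $V_j$. The residuals
are uncorrelated with $X_{r_j}$, hence independent of $V_j$ and of everything outside
$S_j$, and they have the same law in both trees. It remains to compare the laws of
$(X_u,V_1,V_2,V_3)$.

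The two covariance matrices differ only in the entries $\E V_iV_j$ with $i\ne j$, and
these lie in $[0,C\bar s(S)]$. Their eigenvalues lie in $[c,4]$, because the edge above
$r_j$ adds independent noise and so $V_j$ has conditional variance at least $1-e^{-f}$
given all states outside $S_j$. The divergence between centered Gaussians with such
spectra is at most $C$ times the squared Frobenius distance of the covariances.

\emph{GTR model.} Let $M_j=\E[\bX_{r_j}\mid\text{leaves of }S_j]$. Given the state at
$r_j$, the leaves of $S_j$ have density $1+M_j\cdot\bX_{r_j}$ with respect to their
marginal law. So given $Z_u$, the leaves of $S$ have density
\[
\varphi=\E\Big[\prod_{j\le3}(1+M_j\cdot\bX_{r_j})\ \Big|\ Z_u\Big]
\]
with respect to the product of the three marginals, where the $M_j$ are held fixed in
the expectation. Let $\varphi'$ be the corresponding density in $T'$.

The terms of degree at most one in $(M_1,M_2,M_3)$ agree, and $|M_j|\le C$. Hence
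$|\varphi-\varphi'|\le C\sum_{i<j}|M_i||M_j|$. Moreover $\varphi\ge c$, because all
entries of $e^{\tau Q}$ are at least $c$ for $\tau\in[f,g]$. The $M_j$ are independent
under the product measure, so
\[
\mathrm{KL}\le\chi^2\le C\sum_{i<j}\bar s(S_i)\bar s(S_j)\le C\bar s(S)^2.\qedhere
\]
\end{proof}

Given $m$ clades as in Theorem~\ref{thm:lower}, we obtain neighbors $T_1,\dots,T_m$
whose topologies are distinct and differ from that of $T$. Consider an estimator with
error at most $\delta$ on all these trees and on $T$. Under $T$ it outputs some $T_j$
with probability at most $\delta/m$. Under $T_j$ it does so with probability at least
$1-\delta$. By data processing,
\[
Ckt^2\ge(1-\delta)\log(m/\delta)-\log2\ge\tfrac14\log(m/\delta).
\]
For the first claim take $m=1$ and a clade attaining $\bar s_*$. If that clade has at
most two leaves, then $\bar s_*\ge e^{-2g}$, and any clade with at least three leaves
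will do instead. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

\paragraph{Lower bound}
In the Gaussian model $\bar s=s$. We show that $\bar s\le2s$ in the CFN model;
comparisons of this kind go back to~\cite{EKPS,PP}. Let $S$ have children $S_1,S_2$,
and let $m_j$ be the conditional mean of the root spin of $S$ given the leaves of
$S_j$. The conditional mean given all leaves of $S$ is $(m_1+m_2)/(1+m_1m_2)$. The two
sets of leaves have joint density $1+m_1m_2$ with respect to the product of their
marginals, under which $m_1,m_2$ are independent and symmetric. Averaging over the
sign of $m_2$ gives
\[
\bar s(S)=\E_\otimes\frac{(m_1+m_2)^2}{1+m_1m_2}=\E_\otimes F(m_1^2,m_2^2)
\le\bar z_1+\bar z_2-\bar z_1\bar z_2,\qquad\bar z_j=\E m_j^2 .
\]
By induction $\bar z_j\le2z_j$, with $z_j$ as in Lemma~\ref{lem:F}. If both
$z_j\le1/2$, the right side is at most $2(z_1+z_2-2z_1z_2)\le2s(S)$. Otherwise
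$2s(S)\ge1\ge\bar s(S)$. Now apply Theorem~\ref{thm:lower}.

\paragraph{Upper bound}
As $\log(n/\delta)\le2\log(1/\delta)$, by Theorem~\ref{thm:main} it suffices to show
that $s_*(T')\ge c\,s_*(T)$ for each neighbor $T'$. The four clades $S_1,\dots,S_4$
hanging from the modified edges are unchanged, and so are their subclades. In both
trees the clade complementary to $S_i$ has strength between $c$ and $3$ times
$\max_{j\ne i}s(S_j)$. By monotonicity of $F$ and the inequality
$F(tz_1,z_2)\ge tF(z_1,z_2)$, every clade containing that complement also changes by at
most a constant factor. Each of the two remaining clades of $T'$ has some $S_i$ as a
child, and so has strength at least $c\,s_*(T)$. \qed

\subsection{Proofs of the Corollaries}

Put $\lambda=e^{2g}/2$, so that $\log_2\lambda=g/\gks-1$.

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
Let $R(h)=(\lambda^{h+1}-1)/(\lambda-1)$, or $R(h)=h+1$ if $\lambda=1$. We claim that
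a clade with $m$ leaves and weights at most $g$ satisfies
\begin{equation}\label{eq:uniform}
s(S)\ge1/R(\log_2m).
\end{equation}
The function $R$ is increasing and log-concave, so $m\mapsto1/R(\log_2m)$ is convex on
$[1,\infty)$. The claim is trivial for $m=1$. By induction, convexity and
Lemma~\ref{lem:F},
\[
\frac1{s(S)}\le1+\frac{e^{2g}}{s(S_1)+s(S_2)}\le1+\lambda R(\log_2m-1)=R(\log_2m).
\]
In a balanced tree with its root suppressed, one weight may be as large as $2g$. By
Lemma~\ref{lem:F} this lowers each strength by at most a factor $e^{2g}$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Every clade is either a downward subtree of the rooted tree or has one as a child. Up
to constants it therefore suffices to consider downward subtrees.

Put $m=2\E e^{-2\tau}$. For a subtree $S$ of height $j$ and root $r$, consider
$\sum_i\rho(r,i)X_i$. Given the weights, its covariance with $X_r$ and its variance
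are
\[
a=\sum_i\rho(r,i)^2,\qquad b=\sum_{i,i'}\rho(r,i)\rho(r,i')\rho(i,i').
\]
We have $a^2/b\le s(S)\le a$, the second inequality because $F\le z_1+z_2$. Also
$\E a=m^j$. If $m<1$, Markov's inequality gives $s_*\le n^{-c}$ with high probability.
As $s_*\ge n^{-C}$, Theorem~\ref{thm:sharp} settles this case.

Suppose that $m>1$. Grouping pairs of leaves by their last common ancestor gives
$\E b=m^j+\frac12\sum_{l<j}m^{2j-l}\le Cm^{2j}$. By Cauchy-Schwarz,
$\E s(S)\ge(\E a)^2/\E b\ge c$. Hence $\P(s(S)\ge c)\ge c$, uniformly in $j$.

Choose $J$ so that $2^J$ is within a factor two of a large multiple of $\log n$. By
Chernoff's bound, with high probability every subtree of height at least $J$ has at
least $c2^J$ subtrees at depth $J$ with strength at least $c$. To bound its strength
from below, we may raise the weights on its top $J$ levels to $g$. Sum the best
unit-variance linear estimates from those good subtrees. This sum has covariance at
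least $c2^Je^{-gJ}$ with the root. Its variance is at most
$2^J(1+\sum_{l\ge1}2^{l-1}e^{-2gl})\le C2^J$, since $\lambda>1$. So the strength is at
least $c\lambda^{-J}$. Subtrees of smaller height satisfy the same bound
by~\eqref{eq:uniform}.

Conversely, choose $J'$ so that $2^{J'}$ is within a factor two of a small multiple of
$\log n$. Each of the $n/2^{J'}$ subtrees of height $J'$ has all its weights equal to
$g$ with probability at least $n^{-1/2}$, independently of the others. With high
probability one of them does, and its strength is at most $a=\lambda^{-J'}$. Thus
$s_*=\Theta((\log n)^{1-g/\gks})$, and Theorem~\ref{thm:sharp} completes the proof.
\end{proof}

\section{Concluding remarks}

For the Gaussian and CFN models, the sample complexity of each tree at inverse
polynomial failure probability is determined, up to a constant factor, by its weakest
clade. Our results stop short of a complete picture in three respects.
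\begin{itemize}
\item For other GTR models the upper bound involves $s_*$ and the lower bound
$\bar s_*$. These can be far apart, since nonlinear estimators can beat the KS
threshold~\cite{Mossel01,MRSlong}. We do not know the sample complexity of an
individual tree in that case.
\item The constants depend on $f$ and $g$. We have not proved a constant-factor
characterization that is uniform over arbitrarily short and long edges.
\item At constant failure probability, the Gaussian and CFN bounds match for trees with
$n^{\Omega(1)}$ disjoint clades of strength $O(s_*)$, each with at least three leaves.
For other trees they may differ by a factor of up to $\log n$.
\end{itemize}

\end{document}
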